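\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Doms}{\mathcal{D}}

\begin{document}

\title{A Short Proof of Two Definability Results\\ for Top-Down Tree Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of Two Definability Results}
\institute{}
\maketitle

\begin{abstract}
Maneth, Seidl, and Vu showed that one can decide whether a partial deterministic
top-down tree transducer with look-ahead is equivalent
(1)~to a linear transducer without look-ahead or (2)~to a tree homomorphism,
and construct one if so. We give a short proof: if a transducer of the desired
kind exists, then so does one of computably bounded size. No procedure for
look-ahead removal is used. We also recover the polynomial time bounds for total
transducers without look-ahead.
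\end{abstract}

\section{Introduction}

Top-down tree transducers go back to Rounds and Thatcher~\cite{Rounds,Thatcher}.
They may copy their input subtrees, and with regular
look-ahead~\cite{Engelfriet} they may test a subtree before translating it.
Does a given deterministic transducer really need these features?
Maneth, Seidl, and Vu~\cite{MSV} proved that it is decidable whether its
translation is realized by a \emph{linear} transducer without look-ahead, and
whether it is realized by a \emph{homomorphism}.

For the first result they characterize linearity, with the look-ahead kept fixed,
by two properties of a canonical transducer. They then invoke the look-ahead
removal of Maneth and Seidl~\cite{MS}. That work has its own normal form, three
further structural properties, and a fixpoint analysis for the domain.
For the second result they invoke another look-ahead removal algorithm,
which is based on difference bounds~\cite{EMS16}.

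Our proof needs neither algorithm. Equivalence of transducers is decidable, so it
suffices to compute a bound on the size of a smallest solution. For homomorphisms
this takes a few lines. For linear transducers we assume that some solution $N$
exists, of unknown size, and split each of its states into an output context, the
\emph{buffer}, and a remaining function, the \emph{core}. Then we show two things:
\begin{enumerate}
\item The cores are small. This is a single pumping argument, which treats
copying and look-ahead together. It already settles total translations.
\item The buffers can be made short. They are needed only for checking the
domain. We enlarge the sets of buffers of $N$ to languages with small automata,
and then keep only shortest suffixes.
\end{enumerate}

Several ideas come from earlier work. The pumping argument is Choffrut's twinning
argument for string transducers~\cite{Choffrut}, phrased with delays as
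in~\cite{BCPS}; other versions for trees occur in~\cite{MS,MSV}. Earliest
transducers, and the comparison of their outputs under different look-ahead
states, are from~\cite{EMS09,EMS16}. Cores correspond to the earliest linear
transducers of~\cite{MS}, and the idea of holding back output in order to check
the domain is also from there. The polynomial time tests use the lca-conformity
and the subtree conformity of~\cite{MSV}. Apart from textbook facts, the only
results we use without proof are Propositions~\ref{p:equiv}--\ref{p:poly}.

\section{Preliminaries}

We write $T_\Sigma$ for the set of (ground) trees over a ranked alphabet $\Sigma$.
Nodes are strings of positive integers, and $t/v$ is the subtree of $t$ at $v$.
The height of a tree is the greatest length of a node. If $v$ is a prefix of $w$,
possibly equal to $w$, we write $v\le w$ and say that $w$ is \emph{below} $v$.
The lowest common ancestor of $v$ and $w$ is $v\wedge w$, and their distance is
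$\dist(v,w)=|v|+|w|-2|v\wedge w|$.

A \emph{context} is a tree that is ground except for one leaf $x$, its
\emph{hole}. We write $ct$ for the result of putting $t$ into the hole of $c$.
Contexts form a free monoid, whose \emph{letters} are the contexts with the hole
at depth one. We therefore treat contexts as words. For a context $u$ and a
partial function $g$ into trees, $ug$ is the function $s\mapsto u\,g(s)$.
Equality of functions includes equality of domains, and \emph{non-constant} means
having at least two values.

\subsection{Transducers}

A \emph{transducer} from $\Sigma$ to $\Delta$ has a finite set $Q$ of states, an
axiom, and at most one rule $q(a(x_1,\dots,x_k))\to t$ for each $q\in Q$ and
$a\in\Sigma$ of rank $k$. Here $t$ is a tree over $\Delta$ whose leaves may also
be \emph{calls} $q'(x_i)$. The axiom is such a tree with calls $q'(x)$.
We identify a state with the partial function that it computes:
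$q(a(s_1,\dots,s_k))$ is obtained from $t$ by replacing each call $q'(x_i)$ by
$q'(s_i)$, and is defined if the rule exists and all these trees are defined.
The \emph{translation} is obtained from the axiom in the same way. A transducer is
\emph{total} if no rule is missing, \emph{linear} if no variable occurs twice in
the axiom or in a right-hand side, and a \emph{homomorphism} if it has a single
state $h$ and the axiom $h(x)$.

An \emph{la-transducer} has in addition a deterministic bottom-up tree automaton,
which we may take to be complete. This automaton partitions $T_\Sigma$ into a
finite set $L$ of nonempty \emph{classes}. The axiom, if there is one, now depends
on the class of the input, and the rule for $q$ and $a$ depends on the classes of
$s_1,\dots,s_k$. For a context $c$ and $l\in L$, we denote by $cl$ the class that
contains the trees $cs$ with $s\in l$.

\begin{proposition}[\cite{Esik,EMS09}; see {\cite[Theorem~2]{Maneth}}]\label{p:equiv}
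It is decidable whether two la-transducers have the same translation.
\end{proposition}

\begin{proposition}[\cite{Doner,TW}]\label{p:mso}
From a sentence of monadic second-order logic (MSO) over finite ranked trees one
can compute a tree automaton accepting its models.
\end{proposition}

A state is \emph{earliest} if two of its values have different root labels.
The next result is needed only for the polynomial time bounds.

\begin{proposition}[\cite{EMS09}]\label{p:poly}
From a total transducer one can compute in polynomial time an equivalent total
transducer whose states are earliest and compute pairwise different functions.
\end{proposition}

Throughout, $M$ is the given la-transducer and $f$ is its translation. We call a
quantity \emph{bounded} if an upper bound for it can be computed from $M$ alone.
A tree, formula, automaton, or transducer is bounded if its size is.

The set of states that are defined on a tree can be computed bottom-up. After
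refining the look-ahead, we may thus assume that the domains of $f$ and of all
states are unions of classes. We fix a smallest tree $s_l$ in each class $l$ and
call it the \emph{representative} of $l$.

\begin{lemma}\label{l:earliest}
There is a bounded la-transducer for $f$, with the same classes, in which every
state is earliest and has a single class as its domain.
\end{lemma}

\begin{proof}
For a state $q$ and a class $l\subseteq\dom q$, take the largest common top part of
the trees $q(s)$, $s\in l$. It is no larger than $q(s_l)$. At each topmost node $v$
where their labels disagree, put a call of a new state $(q,l,v)$, which is to
compute $s\mapsto q(s)/v$ on $l$. Substitute the resulting trees for the old calls,
discarding axioms and rules with an undefined call. The right-hand sides of
$(q,l,v)$ are the subtrees at $v$ of the new right-hand sides of $q$ for inputs in
$l$. These subtrees exist, because a call at a proper ancestor of $v$ would make
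the label of that ancestor vary. \qed
\end{proof}

From now on $M$ has this form. If $cl\subseteq\dom f$, let $M(c,l)$ be the output
of $M$ on the context $c$ when the hole is given the class $l$. The calls $q(x)$
that reach the hole are left unevaluated; they all have domain $l$. Define
$q(c,l)$ likewise when $cl=\dom q$. For contexts $c$ and $e$ we have
\begin{equation}\label{eq:step}
M(ce,l)=M(c,el)\,[\,q(x)\leftarrow q(e,l)\mid q\in Q\,].
\end{equation}
A \emph{step} is an input letter $a(s_1,\dots,x,\dots,s_k)$ in which all $s_j$ are
representatives. Let $E$ be the finite set of steps. For $c\in E^*$ we put
$f_c(s)=f(cs)$.

\section{From La-Transducers to Small Linear Transducers}

We call a non-constant function \emph{reduced} if there is no letter $u$ such
that all its values have the form $ut$. Earliest states are reduced.
A \emph{term} is a tree over $\Delta$ with calls $g(x_i)$ of reduced functions,
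where functions called on the same variable have the same domain. Its
\emph{values} arise by letting each variable range over that domain.

\begin{lemma}\label{l:core}
\textup{(a)} Let $u$ be a context. If all values of a term have the form $ut$,
then the term itself has the form $ur$.

\textup{(b)} Every non-constant function has a unique factorization $ug$ into a
context $u$ and a reduced function $g$, called its \emph{core}.
\end{lemma}

\begin{proof}
(a) A call at a node incomparable with the hole of $u$ would be constant. A call at
a proper ancestor of the hole would have values that all begin with the same
letter. Hence all calls are below the hole, and the claim follows.

(b) For existence take $u$ as long as possible. If $ug=u'g'$, then (a) for the term
$u\,g(x)$ shows that $u'$ is a prefix of $u$. By symmetry $u=u'$. \qed
\end{proof}

Our first goal is to bound the set $G$ of cores of the non-constant functions
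$f_c$, $c\in E^*$. The following example shows what can go wrong.

\begin{example}
Let $f(a^n(i))=d(a^n(i),i)$ for $n\ge0$ and leaves $i\in\{0,1\}$. The two outputs
for a given $n$ differ at two nodes of distance $n+2$. A linear transducer would
have to produce both nodes with one rule, on reading $i$. For large $n$ this is
impossible.
\end{example}

\begin{definition}
Let $c\in E^*$. A node $w$ is \emph{critical for $c$, of type $q$}, if some
$M(c,l)$ has the call $q(x)$ at $w$. It is \emph{critical for $c$, of type
$(l,l')$}, if $M(c,l)$ and $M(c,l')$ have different symbols of $\Delta$ at $w$.
\end{definition}

Let $\eta$ be the greatest height of an axiom or of a tree $q(e,l)$ with $e\in E$.
Let $\tau=|Q|+|L|^2$ be the number of types, and let $K=2\eta\tau^2$.

Let $e\in E$. By~\eqref{eq:step}, a critical node $w$ for $ce$, taken with its
type, has a \emph{predecessor} $w'\le w$ that is critical for $c$ and satisfies
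$|w|-|w'|\le\eta$. If $w$ has type $q$, we take the call that produced it.
If $w$ has type $(l,l')$ and is below a call of $M(c,el)$ or $M(c,el')$, we take
such a call. Otherwise we take $w$ itself, with type $(el,el')$.

\begin{lemma}\label{l:close}
If a linear transducer $N$ realizes $f$, then any two nodes that are critical for
the same $c\in E^*$ have distance at most $K$.
\end{lemma}

\begin{proof}
We first find a limit $C$ that may depend on $N$. If $c$ has a critical node, then
$f_c$ is non-constant. By linearity, $f_c=up$ for a context $u$ and a state $p$ of
$N$. By Lemma~\ref{l:core}(a), each $M(c,l)$ has the form $ur_l$, and $r_l$ is no
higher than its value $p(s_l)$. All critical nodes lie in the trees $r_l$. So we
can take for $C$ twice the greatest height of the finitely many trees $p(s_l)$.

Now let $c=e_1\cdots e_n$, and let $w_n,z_n$ be critical for $c$. Taking
predecessors, we obtain critical nodes $w_i,z_i$ for each $c_i=e_1\cdots e_i$.
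We claim that $\dist(w_i,z_i)$ depends only on the pair of types of $w_i$ and
$z_i$. Suppose that $i<j$ give the same pair. Write $e=e_{i+1}\cdots e_j$,
$w_j=w_i\omega$, and $z_j=z_i\zeta$.

If $w_i$ and $w_j$ have type $q$ and $l=\dom q$, then $el=l$ and $q(e,l)$ has the
call $q(x)$ at $\omega$. If they have type $(l,l')$, then $\omega$ is empty,
$el=l$, and $el'=l'$. In both cases $w_i\omega^m$ is critical for $c_ie^m$ for all
$m\geq0$. So is $z_i\zeta^m$.

View nodes as elements of a finitely generated free group, so that $\dist(w,z)$ is
the reduced length of $w^{-1}z$. Put $\delta=w_i^{-1}z_i$. All elements
$\omega^{-m}\delta\zeta^m$ have length at most $C$, so two of them coincide. Thus
$\omega^m=(\delta\zeta\delta^{-1})^m$ for some $m\ge1$. Roots in a free group are
unique, so $\omega=\delta\zeta\delta^{-1}$. Hence
$w_j^{-1}z_j=\omega^{-1}\delta\zeta=\delta$, which proves the claim.

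The sequence $\dist(w_i,z_i)$ therefore takes at most $\tau^2$ values. Its first
value is at most $2\eta$, and it grows by at most $2\eta$ at a time. So it never
exceeds $K$. \qed
\end{proof}

\begin{lemma}\label{l:few}
If the conclusion of Lemma~\ref{l:close} holds, then $G$ has boundedly many
elements, and their values on bounded trees are bounded.
\end{lemma}

\begin{proof}
Let $f_c=ug$ with $g$ reduced, and let $v$ be the hole of $u$. By
Lemma~\ref{l:core}(a), each $M(c,l)$ has the form $ur_l$. The terms $r_l$ define
$g$ class by class, so it suffices to show that their height is at most $K+\eta$.

Let $y$ be a node of $M(c,l)$ below a child $v'$ of $v$. Some critical node $w$ for
$c$ is not below $v'$. Otherwise all trees $M(c,l')$ would begin with the same
context with hole $v'$, and $g$ would not be reduced. Thus $y\wedge w\le v$.

If $y$ is a node of the axiom, then $|y|\le\eta$. Otherwise $y$ was created
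in~\eqref{eq:step} from a call at a node $z\le y$ with $|y|-|z|\le\eta$. This $z$
is critical for a prefix $c'$ of $c$. Taking predecessors of $w$, we find a node
$w'\le w$ that is also critical for $c'$. Since $z\wedge w'\le y\wedge w\le v$, we
have $|z|-|v|\le\dist(z,w')\le K$. Hence $|y|-|v|\le K+\eta$. \qed
\end{proof}

\subsection{Constructing a Small Linear Transducer}

Let $N$ be a linear transducer that realizes $f$. Until Lemma~\ref{l:small} we
assume that $f$ is non-constant, say $f=u_0g_0$ with core $g_0$, and that every
state and rule of $N$ is used on some input in $\dom f$.

Every state $p$ of $N$ satisfies $f_c=up$ for some $c\in E^*$ and some context $u$.
To see this, take an input in $\dom f$ with a node processed by $p$, and replace
the subtrees beside the path to this node by their representatives. The input stays
in $\dom f$, and the states of $N$ on the path do not change. It follows that
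$\dom p$ is a union of classes, and that $p$ is constant or has its core in $G$.
For $g\in G$ let
\[
B_g=\{\beta\mid \beta g\text{ is a state of }N\},\qquad
H_g=\{u\mid f_c=ug\text{ for some }c\in E^*\}.
\]
The contexts in the finite set $B_g$ are the \emph{buffers} of $g$. As every
non-constant $f_c$ has the form $up$, Lemma~\ref{l:core}(b) gives:
\begin{itemize}
\item[$(*)$] Every word of $H_g$ has a suffix in $B_g$, and every word of $B_g$ is
a suffix of a word of $H_g$.
\end{itemize}

Let $\Doms$ consist of $T_\Sigma$ and the domains of the states of $N$. Then
$|\Doms|\le2^{|L|}$. If $D\in\Doms$ contains a tree with root $a$, then the tuples
$(s_1,\dots,s_k)$ with $a(s_1,\dots,s_k)\in D$ form a product
$D_1\times\dots\times D_k$ of members of $\Doms$. We call $(D_1,\dots,D_k)$ the
\emph{$a$-expansion} of $D$.

\begin{lemma}\label{l:rules}
Let $g\in G$, and let $\dom g$ have the $a$-expansion $(D_1,\dots,D_k)$. There is
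a unique linear term $r_{g,a}$, with calls $g_i(x_i)$ where $g_i\in G$ and
$\dom g_i=D_i$, whose value is $g(a(s_1,\dots,s_k))$ for all $s_i\in D_i$.
This term is bounded.
\end{lemma}

\begin{proof}
Take a state $\beta g$ of $N$ and its right-hand side for $a$. Replace calls of
constant states by their values, and all other calls by their factorizations
$\beta_i\,g_i(x_i)$. By Lemma~\ref{l:core}(a) the result has the form $\beta r$,
and $r$ is as required. For uniqueness, fix all arguments except $s_i$. The
resulting function is non-constant exactly if $x_i$ occurs in $r$. In that case it
determines $g_i$ and the position of its call, by Lemma~\ref{l:core}(b). The rest
of $r$ can be read off any value. Finally, $r$ is no larger than its value on
representatives, which is bounded by Lemma~\ref{l:few}. \qed
\end{proof}

If $\dom f=T_\Sigma$, we are done: the states $G$, the axiom $u_0\,g_0(x)$, and the
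right-hand sides $r_{g,a}$ form a bounded linear transducer for $f$. In general,
the domain of this transducer may be too large.

\begin{example}
Let $N$ have the axiom $p(x)$ and the rules
\[
p(a(x_1,x_2))\to d(p_1(x_1),p_2(x_2)),\quad p_1(0)\to0,\quad
p_2(0)\to0,\quad p_2(1)\to1.
\]
Then $p=\beta g$ with $\beta=d(0,x)$ and $r_{g,a}=p_2(x_2)$. A linear transducer
that outputs $\beta$ in its axiom has no leaf left with which to check that the
first subtree is $0$.
\end{example}

We therefore describe which outputs allow which checks. A \emph{marking} of a tree
$t\in T_\Delta$ is a set of pairs $(v,D)$, with $v$ a node of $t$ and $D\in\Doms$,
that has the following property. For each of its pairs $(v,D)$ and each
$a$-expansion $(D_1,\dots,D_k)$ of $D$, it contains a pair $(v_i,D_i)$ for every
$i$ with $D_i\ne T_\Sigma$, where the $v_i$ are pairwise incomparable and below
$v$. We say that $t$ \emph{carries} $D$ if some marking pairs the root with $D$.

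The pairs of a marking are the states of a linear transducer. The right-hand side
of $(v,D)$ for $a$ is $t/v$, with the subtree at each $v_i$ replaced by a call of
$(v_i,D_i)$ on $x_i$. By induction on the input, $(v,D)$ computes the constant
$t/v$ with domain $D$. Conversely, the value $t$ of a constant state of $N$ carries
the domain of that state. As a marking, take all $(v,D)$ such that some state of
$N$ is the constant $t/v$ with domain $D$.

\begin{definition}
In the situation of Lemma~\ref{l:rules}, let $\beta$ be a context. A \emph{cut} of
$\beta r_{g,a}$ consists of pairwise incomparable nodes $v_i$, namely
\begin{itemize}
\item for each $x_i$ that occurs in $r_{g,a}$, a node whose subtree is
$\beta_i\,g_i(x_i)$ for some context $\beta_i$, and
\item for each other $x_i$ with $D_i\ne T_\Sigma$, a node whose subtree is ground
and carries $D_i$.
\end{itemize}
A family $(W_g)_{g\in G}$ of sets of contexts is \emph{closed} if every term
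$\beta r_{g,a}$ with $\beta\in W_g$ has a cut in which all $\beta_i\in W_{g_i}$.
\end{definition}

By the proof of Lemma~\ref{l:rules}, the rules of $N$ show that $(B_g)$ is closed.

Consider the graph on $G$ with an edge from $g$ to $g_i$, labeled $\gamma$,
whenever $\gamma\,g_i(x_i)$ arises from some $r_{g,a}$ by evaluating all other
calls on representatives. Edges correspond to steps, so $H_g$ consists of the words
$u_0\gamma_1\cdots\gamma_n$ where $\gamma_1,\dots,\gamma_n$ label a path from
$g_0$ to $g$. Let $\Gamma$ be the set of letters of $u_0$ and of the edge labels.
These are boundedly many bounded letters, and $H_g$ is accepted by a bounded word
automaton over $\Gamma$. By~$(*)$, $B_g$ is a subset of $\Gamma^*$ and contains at
least one word of bounded length.

\begin{lemma}\label{l:hull}
There is a closed family $(W_g)$ with $B_g\subseteq W_g\subseteq\Gamma^*$ in which
every $W_g$ is accepted by a bounded automaton.
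\end{lemma}

\begin{proof}
We first express cuts by languages over $\Gamma$.
\begin{itemize}
\item Suppose that $r_{g,a}=\gamma\,g_i(x_i)$ has exactly one call. Let $U_{g,a}$ be
the set of $\alpha\in\Gamma^*$ that have pairwise disjoint ground subtrees carrying
the $D_j\ne T_\Sigma$, $j\neq i$. Then $\beta r_{g,a}$ has a cut with a given
$\beta_i$ if and only if $\beta\gamma\in U_{g,a}\beta_i$.
\item Otherwise let $V_{g,a}$ be the set of $\beta\in\Gamma^*$ such that
$\beta r_{g,a}$ has a cut in which all $\beta_i\in B_{g_i}$. Here there are no calls
or at least two. So each subtree $\beta_i\,g_i(x_i)$ of a cut lies inside
$r_{g,a}$, and only bounded members of $B_{g_i}$ matter.
\end{itemize}
Inserting a letter anywhere in $\alpha$ or $\beta$ preserves the ancestor relation
between the old nodes, and hence preserves markings. So these languages are closed
under insertion of letters. The definition of a marking is an MSO formula, with one
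set variable for each member of $\Doms$. Thus the conditions on the trees $\alpha$
and $\beta r_{g,a}$ are bounded MSO sentences, and by Proposition~\ref{p:mso} they
have bounded tree automata. Along a context, a tree automaton acts as a word
automaton. Hence there is a bounded $n\geq1$ such that all $U_{g,a}$ and $V_{g,a}$
have deterministic word automata with at most $n$ states.

Call a subset of $\Gamma^*$ \emph{basic} if it is closed under insertion and has
such an automaton. A \emph{product} is a concatenation of one or more basic sets.
Products are closed under insertion too. A basic set that contains the empty word
equals $\Gamma^*$, and is absorbed by a neighboring factor. So every product other
than $\Gamma^*$ can be written with factors that do not contain the empty word.
This has two consequences.
\begin{enumerate}
\item If $P$ is a product and $\gamma\in\Gamma^*$, then
$P\gamma^{-1}=\{\beta\mid\beta\gamma\in P\}$ is a product. Indeed, the quotient by
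one letter affects only the last factor, which stays basic because only the final
states of its automaton change.
\item Only boundedly many products contain $B_g$. Indeed, $B_g$ contains a word of
bounded length, and this length limits the number of factors.
\end{enumerate}
Let $W_g$ be the intersection of all products that contain $B_g$. By~2, it has a
bounded automaton.

To see that $(W_g)$ is closed, let $\beta\in W_g$. If $r_{g,a}$ does not have
exactly one call, then $V_{g,a}$ is a product containing $B_g$. So
$\beta\in V_{g,a}$, which gives the required cut. Now let
$r_{g,a}=\gamma\,g_i(x_i)$ and $U=U_{g,a}$. For every product $P\supseteq B_{g_i}$
we have $B_g\gamma\subseteq UB_{g_i}\subseteq UP$. By~1, $(UP)\gamma^{-1}$ is a
product containing $B_g$, and therefore $\beta\gamma\in UP$. This applies to
$P=\Gamma^*$, so we can write $\beta\gamma=\alpha\beta_i$ with $\alpha\in U$ as
short as possible. Then $\beta_i$ has a suffix in every such $P$, and so belongs to
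every such $P$. Thus $\beta_i\in W_{g_i}$. \qed
\end{proof}

\begin{lemma}\label{l:small}
If a linear transducer realizes $f$, then a bounded one does.
\end{lemma}

\begin{proof}
If $f$ is empty, one state without rules suffices. If $f$ is constant, its value is
bounded. We then keep the axiom of $N$ and realize the state in it, if any, by a
marking.

Otherwise, let $S_g$ be the set of words of $W_g$ that have no proper suffix in
$W_g$ and are suffixes of words of $H_g$. This set has a bounded automaton.
By~$(*)$ and $B_g\subseteq W_g$, each of its words is a suffix of a word of $B_g$,
so it is finite. In a finite language every word is shorter than the number of
states of an accepting automaton. Hence the words of $S_g$ are bounded.

We take the states $\langle\beta,g\rangle$ with $g\in G$ and $\beta\in S_g$. The
axiom is $\alpha\,\langle\beta,g_0\rangle(x)$, where $u_0=\alpha\beta$ and $\beta$
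is the shortest suffix of $u_0$ in $W_{g_0}$; it exists by~$(*)$.
The state $\langle\beta,g\rangle$ has a rule for $a$ whenever $r_{g,a}$ is defined.
To obtain it, choose a cut of $\beta r_{g,a}$ with all $\beta_i\in W_{g_i}$, and
move the corresponding nodes $v_i$ down until no $\beta_i$ has a proper suffix in
$W_{g_i}$. Each $\beta_i$ is a suffix of $\beta\gamma$, where $\gamma$ labels an
edge from $g$ to $g_i$. So $\beta_i\in S_{g_i}$. Replace each subtree
$\beta_i\,g_i(x_i)$ by the call $\langle\beta_i,g_i\rangle(x_i)$. For each other node
$v_j$ of the cut, add the states of a marking by which its subtree carries $D_j$,
and replace the subtree by a call on $x_j$ of the pair of its root and $D_j$.

This transducer is linear and bounded. In its rules, every $x_i$ with
$D_i\neq T_\Sigma$ is called. By induction on the input, the state called on $x_i$
checks membership in $D_i$, and $\langle\beta,g\rangle$ computes $\beta g$ with the
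correct domain. So the translation is $f$. \qed
\end{proof}

\begin{theorem}\label{t:linear}
Given an la-transducer, one can decide whether it is equivalent to a linear
transducer without look-ahead, and construct one if it is.
\end{theorem}

\begin{proof}
Compute the bound of Lemma~\ref{l:small}, and test each linear transducer up to
this size using Proposition~\ref{p:equiv}. The objects derived from $N$ need not be
computed, since the bounds on their sizes depend on $M$ alone. \qed
\end{proof}

\subsection{Total Transducers and Polynomial Time}

Let $M$ now be total, without look-ahead, and of the form given by
Proposition~\ref{p:poly}. There is one class, and its representative is a leaf.
Thus $K$ is polynomial in the size of $M$, and the critical nodes are just the
calls. We write $M(s)$ for the output on a tree $s$ with variables.

\begin{lemma}\label{l:char}
A linear transducer realizes $f$ if and only if the following hold for all
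$c\in E^*$ and $a\in\Sigma$.
\begin{enumerate}
\item[\textup{(i)}] Any two calls of $M(c)$ have distance at most $K$.
\item[\textup{(ii)}] In $M(c\,a(x_1,\dots,x_k))$, no call on $x_j$ is below the
lowest common ancestor of two calls on a different variable $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a linear transducer for $f$. Then (i) is Lemma~\ref{l:close}. The output
of $N$ on $c\,a(x_1,\dots,x_k)$ has at most one call on $x_i$. Varying $x_i$ affects
only nodes below this call, but it can change the label at every call of $M$ on
$x_i$. So the calls of $M$ on $x_i$ are all below that of $N$. The calls of $N$ are
at incomparable nodes, which gives (ii).

Conversely, assume (i) and (ii), and that $f$ is non-constant. By
Lemma~\ref{l:few}, $G$ is finite. By Lemma~\ref{l:core}, the core of $f_c$ is given
by the smallest subtree of $M(c)$ that contains all calls. Apply the rules for $a$
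to this subtree. For each $x_i$ that occurs in the result, take the smallest
subtree containing all calls on $x_i$. By (ii), these subtrees are disjoint. The one
for $x_i$ gives the core of $f_{ce}$, where $e$ is the step with root $a$ and
hole $i$. Replacing the subtrees by calls of these cores yields linear rules for the
states $G$. \qed
\end{proof}

\begin{theorem}
For a total transducer without look-ahead, the existence of an equivalent linear
transducer can be decided in polynomial time.
\end{theorem}

\begin{proof}
The \emph{profile} of a triple $(w_1,w_2,w_3)$ of calls, not necessarily distinct,
consists of their labels and the numbers $d_{ij}=|w_i|-|w_i\wedge w_j|$. The triples
of $M(c\,a(x_1,\dots,x_k))$ arise from those of $M(c)$ by appending to each $w_i$
the position $y_i$ of a call in the applicable rule. This changes $d_{ij}$ to
$d_{ij}+|y_i|$ if $d_{ij}>0$, and to $|y_i|-|y_i\wedge y_j|$ otherwise. The new
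triples that use a single variable are those of the trees $M(ce)$ for the steps
$e$ with root $a$.

A violation of (i) is a profile with a single variable and $d_{12}+d_{21}>K$.
A violation of (ii) is a profile with variables $x_i,x_i,x_j$, $i\ne j$, and
$d_{13}\le d_{12}$. We explore the profiles starting from the axiom, continue from
those with a single variable, and stop at the first violation. At most
$|Q|^3(K+1)^6$ profiles are expanded, each in polynomial time. \qed
\end{proof}

\section{When is a Translation a Homomorphism?}

The only state of a homomorphism computes the translation itself. Its rules are
therefore visible in the outputs on small inputs.

\begin{theorem}\label{t:hom}
Given an la-transducer, one can decide whether it is equivalent to a homomorphism,
and construct one if it is.
\end{theorem}

\begin{proof}
Suppose that a homomorphism realizes $f$. If no tree in $\dom f$ has root $a$, then
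the rule for $a$ is never used successfully and can be deleted. Otherwise $\dom f$,
being a union of classes, contains a tree $s=a(s_{l_1},\dots,s_{l_k})$, and the
right-hand side for $a$ is no larger than $f(s)$. This leaves a computable finite
list of candidates, which we test using Proposition~\ref{p:equiv}. \qed
\end{proof}

One may prefer a partial homomorphism to be undefined on every tree that contains
a symbol without a rule, even in a deleted subtree. The proof is unchanged under
this reading, because look-ahead can test for such symbols.

\begin{theorem}
For a total transducer without look-ahead, the decision and the construction of
Theorem~\ref{t:hom} can be carried out in polynomial time.
\end{theorem}

\begin{proof}
Let $M$ be as in Proposition~\ref{p:poly}, with axiom $A(x)$. If the axiom is
ground, we use it as every right-hand side. Assume that it is not.

Two terms over the states of $M$ that define the same function are equal. Indeed,
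as states are earliest, a call cannot face an output symbol or a call on another
variable. It cannot face a call of another state on the same variable either, as
different states compute different functions. Now right-hand sides $t_a$ define a
homomorphism $h$ equal to $f$ exactly if $f$ satisfies the recursion equations of
$h$. By the preceding observation, this means that
\[
M(a(x_1,\dots,x_k))=t_a[\,h(x_i)\leftarrow A(x_i)\mid 1\le i\le k\,]
\qquad\text{for all }a\in\Sigma .
\]
The left-hand side has polynomial size. The occurrences of the trees $A(x_i)$ in it
are disjoint, since they all have the same size. We replace each of them by
$h(x_i)$. A suitable $t_a$ exists exactly if no call of $M$ remains, and then the
resulting tree is one. \qed
\end{proof}

\section{Conclusions}

Both definability results of~\cite{MSV} follow from a computable bound on the size
of a solution, together with an equivalence test. For linear transducers, copying
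and look-ahead are handled by the single fact that critical nodes stay close
together. The remaining work concerns only the domain.

For partial transducers and for transducers with look-ahead, our algorithms are
exhaustive searches. We claim no running time for them, and in particular not the
doubly exponential one mentioned in a remark in~\cite{MSV}. It would be interesting
to know how large a smallest equivalent linear transducer can be in these cases.

\end{document}
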